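\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\mr}{M_{m,n}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\diag}{\operatorname{diag}}

\title[Uniform approximation on self-similar sets]{Zero-one laws for uniform Diophantine approximation on self-similar sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kleinbock and Rao found the series which decides whether the Euclidean version of Dirichlet's theorem can be improved at a prescribed rate $\psi$ for Lebesgue almost every real number. We prove that their test is valid for every non-atomic self-similar measure on the line, for instance on the middle-thirds Cantor set, and without their monotonicity condition on $t\psi(t)$. The result extends to vectors and linear forms in any dimension. On self-similar sets with the open set condition we refine it to a zero-full law for Hausdorff measures, valid in a range of dimensions below that of the set, and we show that in general some restriction of the range is necessary. Finally, for any norm and any function $\psi$ at all, we prove that the set of $\psi$-Dirichlet points is null or conull for each irreducible self-similar measure, with the same outcome as for Lebesgue measure.
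\end{abstract}

\maketitle

\section{Introduction}

By Dirichlet's theorem, the inequalities $|q\alpha-p|\le 1/t$, $0<q<t$ have an integer solution for every $\alpha\in\R$ and every $t>1$. This is a statement about lattice points in a box, and it has a counterpart for every symmetric convex body.

Fix $m,n\ge1$, put $d=m+n$, and let $\mr$ be the space of real $m\times n$ matrices. For a norm $\nu$ on $\R^d$, let $B_\nu(r)$ be the open ball of radius $r$ about $0$, and let $\Delta_\nu$ be the least covolume of a lattice with no non-zero point in $B_\nu(1)$. Given $A\in\mr$ and $\psi:[t_0,\infty)\to(0,\infty)$, put
\[
u_A=\begin{bmatrix}I_m&A\\0&I_n\end{bmatrix},\qquad \Lambda_A=u_A\Z^d,\qquad
C_t=\begin{bmatrix}\psi(t)I_m&0\\0&tI_n\end{bmatrix}B_\nu\big(\Delta_\nu^{-1/d}\big).
\]
Call $t$ \emph{bad} for a lattice $\Lambda$ if $\Lambda\cap C_t=\{0\}$. As in \cite{KR}, the set $D_\nu(\psi)$ of \emph{$(\psi,\nu)$-Dirichlet} matrices consists of those $A$ for which the bad times of $\Lambda_A$ form a bounded set. We write $D_2(\psi)$ for the Euclidean norm and $D_\infty(\psi)$ for the supremum norm. A time with $t^n\psi(t)^m>1$ is never bad for $\Lambda_A$, so the improvement being asked for is measured by
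\[
F(t)=\max\big(0,\,1-t^n\psi(t)^m\big).
\]
Using a Borel--Cantelli lemma of Maucourant \cite{Mau}, Kleinbock and Rao proved the following.

\begin{thm}[\cite{KR}, Theorem 1.6]\label{KR}
Let $m=n=1$. Suppose that $\psi$ is continuous and non-increasing, and that $t\psi(t)$ is non-decreasing and less than $1$. Then $D_2(\psi)$ is Lebesgue null if $\sum_k\big(\frac1k-\psi(k)\big)=\infty$, and conull otherwise.
\end{thm}

The model for this theorem was a result of Kleinbock and Wadleigh \cite{KW} on $D_\infty(\psi)$ for $m=n=1$, which has a Hausdorff measure version \cite{HKWW}. Kleinbock, Str\"ombergsson and Yu \cite{KSY} obtained a partial zero-one law for $D_\infty(\psi)$ for all $m,n$. Str\"ombergsson and Yu \cite{SY} completed it under the hypothesis that $F(t')\ll F(t)$ for $t\le t'\le 2t$. Analogues over the Gaussian and Eisenstein integers are in \cite{PRYZ}. In all these papers the point being approximated ranges over the whole ambient space.

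In the asymptotic theory much more is known. Mahler's question \cite{Ma} on approximation in the Cantor set has led, through the work of Khalil and Luethi \cite{KL} and of B\'enard, He and Zhang \cite{BHZ1,BHZ2}, to Khintchine's theorem for self-similar measures. He and Liao \cite{HL} have obtained results of Jarn\'ik type on self-similar sets. On the uniform side, the work of Simmons and Weiss \cite{SW} covers the case where $F$ is a positive constant. It was suggested in \cite[Remark 7]{KSY} that effective equidistribution should give the convergence half of the supremum norm law for singular measures. This leads to the following

\medskip
\noindent\textbf{Questions.}
\begin{itemize}
\item[(i)] Does Theorem \ref{KR} hold on the Cantor set? Does it hold on self-similar sets in any dimension, and without the condition on $t\psi(t)$?
\item[(ii)] In the convergence case, how large is the exceptional part of such a set?
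\item[(iii)] For some norm and some $\psi$, can a self-similar measure behave differently from Lebesgue measure?
\end{itemize}

A probability measure $\lambda$ on a Euclidean space is \emph{self-similar} if $\lambda=\sum_j\pi_j(\Theta_j)_*\lambda$ for finitely many contracting similarities $\Theta_j$ and weights $\pi_j>0$. It is \emph{irreducible} if no proper affine subspace is invariant under all $\Theta_j$. No separation condition is imposed. We call a measure on $\mr$ \emph{admissible} if
\begin{itemize}
\item $\min(m,n)=1$ and it is an irreducible self-similar measure on $\mr=\R^{mn}$, or
\item $m,n$ are arbitrary and it is Lebesgue measure on the unit cube.
\end{itemize}
Put $\kappa=(d^2+d-4)/2$. Our first result answers Question (i).

\begin{thm}\label{measure}
Let $\lambda$ be admissible and let $\psi$ be non-increasing. Then $\lambda\big(D_2(\psi)\big)=0$ (resp.\ $=1$) if
\[
\int^\infty F(t)^\kappa\,\frac{dt}t=\infty\quad(\text{resp.}<\infty).
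\]
\end{thm}

For $m=n=1$ we have $\kappa=1$, and $F(t)/t=\max(0,1/t-\psi(t))$ has bounded variation. Thus the integral may be replaced by a sum, and Theorem \ref{KR} is a special case.

For Question (ii), recall that a measure $\lambda$ with compact support $S$ is \emph{$\delta$-regular} if balls of radius $r\le1$ centered in $S$ have measure $\asymp r^\delta$. In that case $\lambda$ is comparable to the Hausdorff measure $\cH^\delta$ on $S$. Every self-similar set $S$ with the open set condition carries a self-similar measure of this kind, with $\delta=\dim S$; see \cite{Hu}.

\begin{thm}\label{hausdorff}
Let $S$ be the support of an admissible $\delta$-regular measure. There is $\eta\in(0,\delta)$ with the following property. Let $\psi$ be non-increasing, and let $f(r)=r^\delta\Phi(r)$, where $\Phi>0$ is non-increasing and $r^\eta\Phi(r)$ is non-decreasing. Then $\cH^f\big(S\smallsetminus D_2(\psi)\big)$ equals $\cH^f(S)$ (resp.\ $0$) if
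\begin{equation}\label{test}
\int^\infty F(t)^\kappa\,\Phi\big(F(t)\,t^{-d/m}\big)\,\frac{dt}t=\infty\quad(\text{resp.}<\infty).
\end{equation}
The integrand is understood to be $0$ where $F(t)=0$.
\end{thm}

Here are two examples.
\begin{itemize}
\item If $F(t)=(\log t)^{-\tau}$ with $\tau>0$, then $D_2(\psi)$ is null for every admissible measure when $\tau\le1/\kappa$, and conull when $\tau>1/\kappa$.
\item If $F(t)=t^{-\tau}$ with $\tau>0$ small enough in terms of $S$, then
\begin{equation}\label{dim}
\dim\big(S\smallsetminus D_2(\psi)\big)=\delta-\frac{\kappa m\tau}{m\tau+d},
\end{equation}
and the Hausdorff measure in this dimension is infinite. For the middle-thirds Cantor set the dimension is $\frac{\log2}{\log3}-\frac\tau{2+\tau}$.
\end{itemize}

Question (iii) has a negative answer, with no hypothesis on $\nu$ or $\psi$. Let $\mu$ be the Haar probability measure on the space $X$ of unimodular lattices in $\R^d$. For large $k$, let $P_k$ be the outer $\mu$-measure of the set of lattices having a bad time in $\big[k!,(k+1)!\big)$.

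\begin{thm}\label{allnorms}
Let $\nu$ be any norm, $\psi$ any positive function, and $\lambda$ any admissible measure. Then $\lambda\big(D_\nu(\psi)\big)=0$ (resp.\ $=1$) if $\sum_kP_k=\infty$ (resp.\ $<\infty$). In particular, $\lambda\big(D_\nu(\psi)\big)$ does not depend on $\lambda$.
\end{thm}

Consequently the supremum norm tests of \cite{KW} and \cite{SY}, with equal weights, hold unchanged for all irreducible self-similar measures on vectors and on linear forms.

One would like to have Theorem \ref{hausdorff} for all dimension functions. In general this is false, even for the cube, because of an arithmetic obstruction.

\begin{thm}\label{empty}
Let $m\ne n$. There is $c_*>0$ such that $D_2(\psi)=\mr$ whenever $F(t)\le c_*\,t^{-2n/\max(m,n)}$ for all large $t$.
\end{thm}

For instance, take $m=1$, $n=2$, $S=[0,1]^2$ and $\tau=5/2$. Formula \eqref{dim} would give dimension $2/11$, whereas the set is empty. Theorem \ref{empty} also contrasts with the case $m=n=1$, where $D_2(\psi)\neq\R$ for every continuous non-increasing $\psi$ with $F>0$ \cite[Theorem 1.5]{KR}.

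\begin{rem}
The constant $\eta$ depends on an equidistribution exponent and is not made explicit. We do not determine the largest range of $\tau$ in which \eqref{dim} holds. We also do not evaluate $P_k$ for a general norm.
\end{rem}

The paper is organized as follows. In \S\ref{s:dyn} we pass to the space of lattices and state the equidistribution theorem on which the zero-one laws rest. Theorem \ref{allnorms} is proved in \S\ref{s:norm}; the main point is a boundary estimate which is uniform in $\psi$. In \S\ref{s:targets} we describe the Euclidean targets and prove Theorem \ref{empty}. A general criterion for limsup sets is established in \S\ref{s:limsup} and applied in \S\ref{s:proof} to prove Theorems \ref{hausdorff} and \ref{measure}.

\section{Self-similar measures and reduction to dynamics}\label{s:dyn}

Let $G=\SL_d(\R)$, so that $X=G/\SL_d(\Z)$. We use the right-invariant metric on $G$ defined by the Euclidean norm $|\cdot|$ on matrices, and the quotient metric on $X$. The group $\operatorname{O}(d)$ acts on $X$ by isometries preserving $\mu$. Fix an admissible measure $\lambda$ with support $S$. Implied constants may depend on $m,n,\nu$ and $\lambda$. Put
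\[
a_s=\diag\big(e^{s/m}I_m,\,e^{-s/n}I_n\big),\qquad \chi=\tfrac1m+\tfrac1n,\qquad\text{so that}\quad a_su_Aa_{-s}=u_{e^{\chi s}A},
\]
and
\[
h(\Lambda)=-\log\Big(\Delta_\nu^{1/d}\min_{v\in\Lambda\smallsetminus\{0\}}\nu(v)\Big).
\]
The function $h$ is non-negative, proper and Lipschitz on $X$, and $h\circ a_s$ has Lipschitz constant $O(e^{\chi|s|})$. Its zero set, the \emph{critical locus}, is non-empty. By Siegel's formula, $\mu\{h>T\}\ll e^{-dT}$. Define
\[
\e(t)=-\tfrac1d\log\big(t^n\psi(t)^m\big),\qquad s(t)=n\log t+n\e(t).
\]
Then $a_{s(t)}C_t=B_\nu\big(e^{-\e(t)}\Delta_\nu^{-1/d}\big)$. This gives the Dani correspondence of \cite[\S2]{KR} in a form which requires nothing of $\psi$:
\begin{equation}\label{dani}
t\text{ is bad for }\Lambda\iff h\big(a_{s(t)}\Lambda\big)\le\e(t).
\end{equation}

For smooth $\phi$ on $X$, let $\|\phi\|_\ell$ be the largest supremum norm of its derivatives of order at most $\ell$ along a fixed basis of the Lie algebra.

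\begin{thm}[\cite{BHZ2}; \cite{KM,KMi}]\label{equi}
There are $c\in(0,1]$ and an integer $\ell\ge1$ such that for all $x\in X$, $s\ge0$ and smooth $\phi$ with $\|\phi\|_\ell<\infty$,
\[
\Big|\int\phi(a_su_Ax)\,d\lambda(A)-\mu(\phi)\Big|\ll e^{\ell h(x)-cs}\,\|\phi\|_\ell .
\]
\end{thm}

For $n=1$ this is \cite[Theorem 1.2]{BHZ2}. There the dependence on $x$ is through the inverse of the injectivity radius, which is $O(e^{dh(x)})$; see \cite[\S3]{KM}. The case $m=1$ follows by passing to dual lattices and reversing the order of the coordinates. For Lebesgue measure with a smooth density supported in a fixed ball, the estimate is in \cite[\S2]{KM} and \cite[\S2]{KMi}, with a $C^\ell$ norm of the density as an extra factor. The case of the cube follows, with a smaller $c$, by smoothing its indicator function at scale $e^{-c's}$ for a small $c'>0$.

We fix $c$ and $\ell$ and write $\|\phi\|=\|\phi\|_\ell$. If $Y\subset X$ and $Y^{\rho}$ is its $\rho$-neighborhood, $0<\rho\le1$, then convolution with a bump function gives a smooth $\phi$ with
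\begin{equation}\label{smooth}
1_Y\le\phi\le1_{Y^{\rho}},\qquad\|\phi\|\ll\rho^{-\ell}.
\end{equation}

We regard Lebesgue measure on the cube as self-similar under $2^{mn}$ homotheties. For a word $\omega$, let $\Theta_\omega$ be the corresponding composition of similarities, $e^{-\chi s_\omega}$ its ratio, and $\pi_\omega$ the product of the weights. Put $\lambda_\omega=(\Theta_\omega)_*\lambda$ and $S_\omega=\Theta_\omega(S)$. For $\sigma\ge0$, let $\Omega(\sigma)$ be the set of words with $s_\omega\ge\sigma$ which have no proper prefix with this property. For these words $s_\omega=\sigma+O(1)$, and $\lambda=\sum_{\omega\in\Omega(\sigma)}\pi_\omega\lambda_\omega$.

The next lemma is the usual renormalization of Theorem \ref{equi}; compare the double equidistribution estimates in \cite{BHZ1,BHZ2}.

\begin{lem}\label{renorm}
There is $c_1>0$ such that the following hold for $0\le\sigma\le s$.
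\begin{itemize}
\item[(a)] If $\omega\in\Omega(\sigma)$ and $A_0\in S_\omega$, then
\[
\Big|\int\phi(a_s\Lambda_A)\,d\lambda_\omega(A)-\mu(\phi)\Big|\ll\exp\big(\ell h(a_\sigma\Lambda_{A_0})-c(s-\sigma)\big)\,\|\phi\|.
\]
\item[(b)] $\lambda\{A:h(a_\sigma\Lambda_A)>T\}\ll e^{-cT}$ for $T\ge0$.
\item[(c)] If $w:S\to\R$ is bounded by $H$ and has Lipschitz constant at most $He^{\chi\sigma}$, then
\[
\Big|\int w(A)\phi(a_s\Lambda_A)\,d\lambda(A)-\lambda(w)\mu(\phi)\Big|\ll He^{-c_1(s-\sigma)}\|\phi\|.
\]
\end{itemize}
\end{lem}

\begin{proof}
(a) We may assume $s\ge s_\omega$, as the bound is trivial otherwise. Write $\Theta_\omega(A)=e^{-\chi s_\omega}O(A)+A_1$ with $O$ orthogonal. Either $\min(m,n)=1$ or $O$ is the identity. Hence there is $k\in\operatorname{O}(m)\times\operatorname{O}(n)$ with $ku_Ak^{-1}=u_{O(A)}$, and
\[
a_s\Lambda_{\Theta_\omega(A)}=k\,a_{s-s_\omega}u_A\,x,\qquad x=k^{-1}a_{s_\omega}\Lambda_{A_1}.
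\]
Since $|A_0-A_1|\ll e^{-\chi\sigma}$, we have $h(x)=h(a_\sigma\Lambda_{A_0})+O(1)$. Apply Theorem \ref{equi} to $\phi\circ k$.

(b) We have $h(a_\sigma\Lambda_A)\le\sigma+O(1)$ on $S$, so we may assume $\sigma\ge T-O(1)$. Take $Y=\{h>T\}$ and $\rho=1$ in \eqref{smooth}. Theorem \ref{equi} with $x=\Z^d$ gives the bound $O(e^{-dT}+e^{-c\sigma})$.

(c) Put $j=(s-\sigma)/2$ and decompose $\lambda$ over $\Omega(\sigma+j)$. On each $S_\omega$ the function $w$ varies by $O(He^{-\chi j})$. By (b), the words for which $h(a_{\sigma+j}\Lambda_A)>cj/(2\ell)$ on all of $S_\omega$ have total weight $O(e^{-c^2j/(2\ell)})$. For the other words the error in (a) is $O(e^{-cj/2}\|\phi\|)$.
\end{proof}

\section{A zero-one law for an arbitrary norm}\label{s:norm}

To use Lemma \ref{renorm} we must approximate the relevant events by smooth functions. Without regularity of $\psi$, these events are unions of arbitrarily many translates of sublevel sets of $h$. We show that the cost of smoothing them is nevertheless uniformly small. Rescaling $\nu$ changes neither $C_t$ nor $h$, so in this section we assume $\Delta_\nu=1$.

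\begin{lem}\label{shell}
Let $p\in[0,1]$, $0<R\le1/2$ and $V=\{v:|\log\nu(v)+p|\le R\}$. The lattices in $\{h\le2\}$ having two linearly independent vectors in $V$ form a set of measure $O(R^{4/3})$.
\end{lem}

\begin{proof}
Such a lattice is $g\Z^d$ with $g$ in a fixed compact set. The two vectors are $v=gz$ and $v'=gz'$, where $(z,z')$ belongs to a fixed finite set of independent integer pairs. Fix $(z,z')$. If $d\ge3$, then $g\mapsto(gz,gz')$ is a submersion into $\R^{2d}$, and the measure is $\ll\operatorname{vol}(V)^2\ll R^2$.

If $d=2$, then $v'$ lies on the line $L_v=\{\det(v,\cdot)=\det(z,z')\}$, which is parallel to $v$. On compact sets Haar measure is comparable to $dv$ times length on $L_v$. So the measure is $\ll\int_V\operatorname{length}(V\cap L_v)\,dv$.

Cut the convex curve $\{\nu=e^{-p}\}$ into $O(R^{-1/2})$ arcs, each of length at most $R^{1/2}$ and turning by at most $R^{1/2}$ in its interior. Each arc is within $O(R)$ of a line, so $V$ is covered by $O(R^{-1/2})$ strips of width $O(R)$. If $v$ makes an angle $\theta$ with a strip, the part of $V\cap L_v$ in that strip has length $\ll\min(1,R/|\sin\theta|)$. Since $V$ has radial thickness $O(R)$, integration in polar coordinates gives the bound
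\[
R^{-1/2}\cdot R\cdot R\log(1/R)\ll R^{4/3}.\qedhere
\]
\end{proof}

\begin{prop}\label{boundary}
For a non-empty set $W\subset[0,1]^2$ put
\[
Z_W(x)=\sup_{(\sigma,\e)\in W}\big(\e-h(a_\sigma x)\big).
\]
Then $\mu\{|Z_W|\le r\}\ll r^{1/4}$ for all $r>0$, uniformly in $W$.
\end{prop}

\begin{proof}
We may assume that $r$ is small. Put $R=r^{3/4}$. Partition $[0,1]$ into $O(1/R)$ intervals $J$ of length at most $R$, choose $\sigma_J\in J$, and put $\e_J=\sup\{\e:(\sigma,\e)\in W,\ \sigma\in J\}$.

Let $|Z_W(x)|\le r$. Choose $(\sigma,\e)\in W$ with $\e-h(a_\sigma x)\ge-2r$, and let $J$ contain $\sigma$. Then $h(a_\sigma x)\le\e_J+2r$. On the other hand, $Z_W(x)\le r$ implies $\e_J\le h(a_\sigma x)+O(R)$. Thus $h(a_\sigma x)=\e_J+O(R)$. Let $v$ be a shortest non-zero vector of $a_\sigma x$.

Suppose first that $a_\sigma x$ contains a vector $v'$, independent of $v$, with $\nu(v')\le e^R\nu(v)$. Then $a_{\sigma_J}x$ lies in the set of Lemma \ref{shell}, with $p=\e_J$ and $O(R)$ in place of $R$. Summing over $J$, we find that such $x$ lie in a set of measure $O(R^{1/3})=O(r^{1/4})$.

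Now suppose that there is no such $v'$. Choose a linear functional $\xi\le\nu$ with $\xi(v)=\nu(v)$. For $Y\in\mathfrak{sl}_d(\R)$ write $Y'=a_\sigma Ya_{-\sigma}$. The functional $Y\mapsto\xi(Y'v)/\nu(v)$ is non-zero, and by compactness its norm is bounded below uniformly in $\sigma$, $v$ and $\xi$. Let $\mathcal Y$ consist of a fixed basis of $\mathfrak{sl}_d(\R)$ and its negatives. Then $\xi(Y'v)\ge2b\,\nu(v)$ for some $Y\in\mathcal Y$, where $b>0$ is a constant. For a small constant $b'>0$ and $0\le\tau\le b'R$ we get
\[
\nu(e^{\tau Y'}v)\ge\xi(e^{\tau Y'}v)\ge e^{b\tau}\nu(v),\qquad
\nu(e^{\tau Y'}v')\ge e^{R-O(\tau)}\nu(v)\ge e^{b\tau}\nu(v)
\]
for every $v'\in a_\sigma x$ independent of $v$. Hence $h(a_\sigma e^{\tau Y}x)\le h(a_\sigma x)-b\tau$, and $Z_W(e^{\tau Y}x)\ge b\tau-2r$. With $\tau_0=4r/b$, it follows that $x$ belongs to
\[
N_Y=\big\{y:\ |Z_W(y)|\le r,\ \ Z_W(e^{\tau Y}y)>r\text{ for all }\tau\in[\tau_0,b'R]\big\}.
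\]
The translates $e^{j\tau_0Y}N_Y$, for integers $0\le j\le b'R/\tau_0$, are pairwise disjoint. Therefore $\mu(N_Y)\ll r/R=r^{1/4}$. It remains to sum over $\mathcal Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allnorms}]
We use the following consequence of Chebyshev's inequality. If $0\le X_k\le1$ are functions on $(S,\lambda)$, then
\begin{equation}\label{cheb}
\sum_k\lambda(X_k)=\infty,\quad\sum_{k<l}|\operatorname{Cov}(X_k,X_l)|<\infty\quad\Longrightarrow\quad\sum_kX_k=\infty\ \text{ a.e.}
\end{equation}

\emph{Case 1: $\limsup_{t\to\infty}\e(t)>0$.} Choose $\e_0>0$ and $t_k\to\infty$ with $\e(t_k)\ge\e_0$ and $s(t_{k+1})\ge s(t_k)+k$. By \eqref{dani}, infinitely many of the $P_k$ are at least $\mu\{h\le\e_0\}>0$, so the series diverges. Take a non-zero smooth $\phi$ with $0\le\phi\le1_{\{h\le\e_0\}}$. By Lemma \ref{renorm}(c), the functions $X_k(A)=\phi(a_{s(t_k)}\Lambda_A)$ satisfy the hypotheses of \eqref{cheb}. Hence $\lambda\big(D_\nu(\psi)\big)=0$.

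\emph{Case 2: $\limsup_{t\to\infty}\e(t)\le0$.} For large $k$, let $T_k$ be the set of $t\in[k!,(k+1)!)$ with $\e(t)\ge0$. Only these times can be bad, and we may ignore the $k$ with $T_k=\varnothing$. Put $\sigma_k=n\log k!$. On $T_k$ we have $\e(t)\le1$ and $0\le s(t)-\sigma_k\ll\log k$. Define
\[
Z_k(x)=\sup_{t\in T_k}\big(\e(t)-h(a_{s(t)-\sigma_k}x)\big).
\]
By \eqref{dani},
\begin{equation}\label{sandwich}
Z_k(a_{\sigma_k}\Lambda)>0\ \Longrightarrow\ \Lambda\text{ has a bad time in }T_k\ \Longrightarrow\ Z_k(a_{\sigma_k}\Lambda)\ge0 .
\end{equation}
The function $Z_k$ is the maximum of $O(\log k)$ functions of the form $Z_W\circ a_j$. So $\mu\{|Z_k|\le k^{-12}\}\ll k^{-2}$ by Proposition \ref{boundary}. Its Lipschitz constant is $k^{O(1)}$. Hence \eqref{smooth} provides smooth functions $\phi_k^\pm:X\to[0,1]$ and a constant $C$ with
\[
\phi_k^-\le1_{\{Z_k>0\}},\qquad1_{\{Z_k\ge0\}}\le\phi_k^+,\qquad\|\phi_k^\pm\|\ll k^C,\qquad\mu(\phi_k^\pm)=P_k+O(k^{-2}).
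\]
Put $X_k^\pm(A)=\phi_k^\pm(a_{\sigma_k}\Lambda_A)$. Since $\sigma_k/\log k\to\infty$, Theorem \ref{equi} gives $\lambda(X_k^\pm)=P_k+O(k^{-2})$. If $\sum P_k<\infty$, then $\sum X_k^+<\infty$ almost everywhere, and $\lambda\big(D_\nu(\psi)\big)=1$ by \eqref{sandwich}.

Let $\sum P_k=\infty$. For $k<l$, Lemma \ref{renorm}(c), applied with $w=X_k^-$ and with $w=1$, gives
\[
|\operatorname{Cov}(X_k^-,X_l^-)|\ll l^{2C}(l!/k!)^{-c_1}\le l^{2C}(l/e)^{-c_1(l-k)}.
\]
This is $O(l^{-3})$ when $l-k\ge Q$, for a suitable fixed integer $Q$. Restrict $k$ to a residue class modulo $Q$ on which $\sum P_k$ diverges. Then \eqref{cheb} and \eqref{sandwich} show that $\lambda\big(D_\nu(\psi)\big)=0$.
\end{proof}

\section{The targets in the symmetric space}\label{s:targets}

From now on $\nu$ is the Euclidean norm. Then $h$ is invariant under $K=\operatorname{SO}(d)$, and
\begin{equation}\label{lip}
|h(a_\sigma x)-h(x)|\le|\sigma|,\qquad|h(a_s\Lambda_A)-h(a_s\Lambda_{A'})|\le e^{\chi s}|A-A'| .
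\end{equation}
We need classical results of Korkine--Zolotareff and Voronoi; see \cite[Chapter 3]{Mar}. Let $\Lambda_0$ be a critical lattice, and let $v$ range over its shortest non-zero vectors. Then the matrices $vv^{T}$ span the space of symmetric matrices, and $I_d=\sum c_vvv^{T}$ with all $c_v>0$. Moreover, $\Lambda_0$ is proportional to an integral lattice, and therefore so is its dual.

\begin{lem}\label{sharp}
The critical locus $\mathcal K$ is a finite union of $K$-orbits, and $h(x)\asymp\operatorname{dist}(x,\mathcal K)$ on $\{h\le1\}$. In particular, $\mu\{h\le\e\}\asymp\e^{\kappa+1}$ for $0<\e\le1$.
\end{lem}

\begin{proof}
Let $\Lambda_0\in\mathcal K$, and let $Y\ne0$ be symmetric and traceless. The numbers $\langle Yv,v\rangle$ are not all zero, while $\sum c_v\langle Yv,v\rangle=0$. So one of them is negative, and by compactness $\max_v\big(-\langle Yv,v\rangle\big)\gg|Y|$. Hence $h(ke^Y\Lambda_0)\asymp|Y|$ for $k\in K$ and small $Y$. The first two assertions follow because $h$ is proper. The last one follows because a $K$-orbit has codimension $d(d+1)/2-1=\kappa+1$.
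\end{proof}

\begin{proof}[Proof of Theorem \ref{empty}]
Let $m>n$, and suppose that a large $t$ is bad for $\Lambda_A$. Write $s=s(t)$. Then $0\le\e(t)\ll F(t)$ and $e^{s}\asymp t^n$. By \eqref{dani} and Lemma \ref{sharp}, $a_s\Lambda_A=g\Lambda_0$ with $\Lambda_0\in\mathcal K$ and $g=I_d+O(F(t))$.

The columns of $g^{-1}a_su_A$ form a basis of $\Lambda_0$. Their Gram matrix is $bQ$, where $Q$ is integral, and $b$ and $\det Q$ belong to a fixed finite set of positive numbers. The upper left $m\times m$ block of $Q$ equals
\[
b^{-1}e^{2s/m}\big(I_m+O(F(t))\big)=b^{-1}e^{2s/m}I_m+O(c_*).
\]
If $c_*$ is small, this block must be $NI_m$ for an integer $N\asymp t^{2n/m}$. Each term in the expansion of $\det Q$ contains at least $m-n$ entries of the block. So $N$ divides $\det Q$, which is impossible for large $t$.

If $m<n$, use the dual basis instead. Its last $n$ vectors have Gram matrix $e^{2s/n}\big(I_n+O(F(t))\big)$, and $e^{2s/n}\asymp t^2$.
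\end{proof}

\begin{lem}\label{boxes}
Let $x\in X$, $H\ge1$ and $\e>0$. The set
\[
\big\{(\sigma,A)\in\R\times\mr:\ |\sigma|\le H,\ |A|\le H,\ h(a_\sigma u_Ax)\le\e\big\}
\]
is covered by $O_H(1)$ sets of diameter $O_H(\e)$, uniformly in $x$.
\end{lem}

\begin{proof}
We may assume $\e\le1$. Write $x=g\Z^d$. By the Iwasawa decomposition, $(\sigma,A)\mapsto Ka_\sigma u_Ag$ is a bi-Lipschitz map from $\{|\sigma|,|A|\le H\}$ into the symmetric space $K\backslash G$. The constants do not depend on $g$, which acts isometrically. The critical locus corresponds to a finite union of $\SL_d(\Z)$-orbits in $K\backslash G$, and such a set is uniformly discrete. Only $O_H(1)$ of its points lie within bounded distance of the image. By Lemma \ref{sharp}, the set in question is mapped into the $O(\e)$-neighborhoods of these points.
\end{proof}

We shall mostly use the lemma with $x=a_s\Lambda_{A_0}$. It then says that the pairs $(s',A)$ with $|s'-s|\ll1$, $|A-A_0|\ll e^{-\chi s}$ and $h(a_{s'}\Lambda_A)\le\e$ lie in $O(1)$ boxes of size $O(\e)\times O(\e e^{-\chi s})$.

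Next we remove from the target the points which return quickly. The idea of passing to a part of the target without short returns is used by Str\"ombergsson and Yu \cite{SY} for the supremum norm. Here a suitable part is found by averaging over rotations.

\begin{lem}\label{noreturn}
There is $\sigma_0>0$ such that for all small $\e>0$ the set
\[
\mathcal G_\e=\big\{x:\ h(x)\le\e/4,\ \ h(a_\sigma x)\ge\e^{1/4}\text{ for }\sigma_0\le\sigma\le\chi^{-1}\log(1/\e)\big\}
\]
has measure $\gg\e^{\kappa+1}$.
\end{lem}

\begin{proof}
Let $k_\theta\in K$ be the rotation in the first and last coordinates whose $(1,d)$ entry is $\sin\theta$. Let $E\in\mr$ be the matrix unit with entry $1$ at $(1,n)$. For $j\ge1$ and $0\le y\le1$ we have
\[
a_j\,k_{e^{-\chi j}y}\,a_{-j}=u_{yE}+O(e^{-\chi j}).
\]
Fix $x$, and cover $[0,2\pi]$ by $O(e^{\chi j})$ arcs $\theta_0+e^{-\chi j}[0,1]$. Applying Lemma \ref{boxes} at the points $a_jk_{\theta_0}x$, we obtain
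\[
\operatorname{Leb}\big\{\theta\in[0,2\pi]:\ h(a_\sigma k_\theta x)<\e^{1/4}\text{ for some }\sigma\in[j,j+1]\big\}\ll\e^{1/4}+e^{-\chi j}.
\]
Sum over the integers $\sigma_0\le j\le\chi^{-1}\log(1/\e)$. The total is less than $\pi$ if the integer $\sigma_0$ is large and $\e$ is small. Both $\mu$ and $\{h\le\e/4\}$ are $K$-invariant, so Fubini's theorem gives $\mu(\mathcal G_\e)\ge\frac12\mu\{h\le\e/4\}$.
\end{proof}

\section{A zero-full law for limsup sets of balls}\label{s:limsup}

The usual routes to Hausdorff measure are ubiquity \cite{BDV} and mass transference \cite{BV}. For our purposes both would require control of the centers of the balls at the scale of their mean spacing, which Theorem \ref{equi} does not give. The following criterion needs much less at small scales. The nested ball argument in its proof is in the spirit of \cite{Fa}.

In this section $S$ is the support of a $\delta$-regular measure $\lambda$. A \emph{ball} is a closed ball $B(A,r)$ of the metric space $S$, with a specified center and radius $0<r\le1$.

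\begin{prop}\label{limsup}
Let $0<\eta<\delta$, $0<p_i\le1$ and $r_i\to0$. Let $\cC_i\subset S$ be $r_i$-separated sets, and put $N_i(B)=\#(\cC_i\cap B)$. Suppose that there is $C\ge1$ such that, for every ball $B$ of radius $r$,
\begin{itemize}
\item[(A)] $N_i(B)\ge C^{-1}p_i(r/r_i)^\delta$ for all $i$ large enough in terms of $B$;
\item[(B)] the excesses $e_i(B)=\max\big(0,\,N_i(B)-Cp_i(r/r_i)^\delta\big)$ satisfy
\[
\sum_{i:\,r_i\le r}e_i(B)\,r_i^{\delta-\eta}\le Cr^{\delta-\eta};
\]
\item[(C)] $\#\cC_i\le Cp_ir_i^{-\delta}$ for all $i$.
\end{itemize}
Let $f$ and $\Phi$ be as in Theorem \ref{hausdorff}, and suppose that $\sum_ip_i\Phi(r_i)=\infty$. Then the set $\mathcal L=\limsup_i\bigcup_{A\in\cC_i}B(A,r_i)$ satisfies $\cH^f(\mathcal L)=\cH^f(S)$.
\end{prop}

\begin{proof}
We may assume $\Phi\ge1$ on $(0,1]$. Since $r^\eta\Phi(r)$ is non-decreasing, (B) implies
\begin{equation}\label{excess}
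\sum_{i:\,r_i\le r}e_i(B)f(r_i)\le Cf(r).
\end{equation}
Put $b=2^{-\delta}C^{-1}$ and $c_0=b^2/3$.

\smallskip
\emph{Claim. Let $B_0$ be a ball of radius $r_0$. Suppose that $\mathcal L\cap B_0$ is covered by countably many balls $U$ of radii $r_U\le1/2$, with $\sum f(r_U)<\infty$. Then $\sum r_U^\delta\ge c_0r_0^\delta$.}
\smallskip

The claim implies the proposition. Suppose that $\Phi$ is unbounded. If $\cH^f(\mathcal L)$ were finite, there would be arbitrarily fine covers with $\sum f(r_U)$ bounded, and hence with $\sum r_U^\delta$ arbitrarily small. So $\cH^f(\mathcal L)=\infty$. If $\Phi$ is bounded, then $\cH^f$ is comparable to $\lambda$ on $S$, and the claim gives $\lambda(\mathcal L\cap B_0)\gg\lambda(B_0)$ for all balls. By the density theorem, $\lambda(\mathcal L)=1$.

To prove the claim, call a ball $B$ of radius $r$ \emph{free} if
\[
\sum_{U\cap B\ne\varnothing}r_U^\delta<c_0r^\delta .
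\]
We show that every free ball contains a free ball $B(A,r_i)$ with $A\in\cC_i$ and $i$ arbitrarily large. If the claim failed, $B_0$ would be free, and we would get nested free balls shrinking to a point of $\mathcal L\cap B_0$. A ball $U$ containing that point meets all of them. This contradicts their freeness once their radii are small.

So let $B$ be free, of radius $r$. Starting from a large index $i_0$, take consecutive indices until the sum of the $p_i\Phi(r_i)$ first reaches $1$. This gives a finite set $I$ with
\[
\Sigma:=\sum_{i\in I}p_i\Phi(r_i)\ge1,\qquad\sum_{i\in I}p_i\le2 .
\]
Below, $o(1)$ refers to $i_0\to\infty$. Consider the pairs $(i,A)$ with $i\in I$ and $A\in\cC_i\cap\frac12B$, and give each of them the mass $f(r_i)$. For large $i_0$ all the balls $B(A,r_i)$ lie in $B$, and by (A) the total mass is at least $br^\delta\Sigma$. We discard pairs of three kinds.

First, discard $(i,A)$ if $B(A,r_i)$ meets some $U$ with $r_U\ge r_i$. Then $U$ meets $B$ and $A\in2U$. The mass lost is at most
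\[
\sum_{U\cap B\ne\varnothing}\Big(C(2r_U)^\delta\,\Sigma+\sum_{i\in I,\ r_i\le r_U}e_i(2U)f(r_i)\Big)\le\tfrac13br^\delta\Sigma+o(1).
\]
Here the first term is bounded using freeness. The second is bounded by a tail of a double series which converges by \eqref{excess}.

Second, discard $(i,A)$ if there are more than $Q$ pairs $(j,A')$ with $j\in I$, $A'\in\cC_j$, $r_j\ge r_i$ and $|A-A'|\le4r_j$. By \eqref{excess} and (C), the mass lost is at most
\[
\frac1Q\sum_{j\in I}\sum_{A'\in\cC_j}\ \sum_{i\in I,\ r_i\le r_j}N_i\big(B(A',4r_j)\big)f(r_i)\ll\frac1Q\sum_{j\in I}p_j\big(\Sigma+\Phi(r_j)\big)\le\frac{3\Sigma}Q .
\]
Choose $Q$, depending on $r$ but not on $i_0$, so that this loss is at most $\frac13br^\delta\Sigma$.

Third, discard the remaining pairs for which $B(A,r_i)$ is not free. Every $U$ meeting such a ball has $r_U<r_i$, and so $\Phi(r_U)\ge\Phi(r_i)$. Therefore
\[
f(r_i)\le c_0^{-1}\sum_{U\cap B(A,r_i)\ne\varnothing}f(r_U).
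\]
A given $U$ occurs here for at most $Q$ pairs. Indeed, let $(i,A)$ be one of these pairs with the least $r_i$. Each of them, say $(j,A')$, satisfies $|A-A'|\le r_i+2r_U+r_j\le4r_j$, and $(i,A)$ survived the second step. So the mass lost is at most
\[
c_0^{-1}Q\sum_{r_U<\max_{i\in I}r_i}f(r_U)=o(1).
\]

Since $\Sigma\ge1$, some pair survives all three steps when $i_0$ is large. Its ball is free.
\end{proof}

\section{From the targets to Hausdorff measure}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{hausdorff}]
With $c,\ell,c_1$ as in \S\ref{s:dyn}, put
\[
\beta=\frac{c_1}{2\ell+\kappa+2},\qquad L=\frac{2\ell(\ell+\kappa+2)}{c^2},\qquad M=2+\chi L,\qquad\gamma=\frac\delta{5M}.
\]
Choose $\eta>0$ so small that
\begin{equation}\label{eta}
\eta<\min(\gamma,1),\qquad\eta d/m<\beta(\kappa-\eta),\qquad(\delta-\eta)(\chi+\beta/n)>\chi\delta .
\end{equation}
Normalize $\Phi(1)=1$, so that $1\le\Phi(r)\le r^{-\eta}$ for $r\le1$. The monotonicity of $\psi$ is used through the inequality
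\begin{equation}\label{oneside}
\e(t')\ge\e(t)-\log(t'/t)\qquad(t'\ge t).
\end{equation}

If $\limsup\e(t)>0$, then the integral in \eqref{test} diverges by \eqref{oneside}. Also $\lambda\big(D_2(\psi)\big)=0$, by Case 1 of the proof of Theorem \ref{allnorms}. A subset of $S$ of full $\lambda$-measure has $\cH^f$-measure $\cH^f(S)$, so the theorem holds in this case. We therefore assume $\limsup\e(t)\le0$ and consider only large $t$. Then $F(t)\asymp\max(0,\e(t))$.

\smallskip
\emph{Negligible times.} Call $t$ \emph{relevant} if $\e(t)\ge t^{-\beta}$, and \emph{negligible} otherwise. At negligible times,
\[
F(t)^\kappa\,\Phi\big(F(t)t^{-d/m}\big)\ll t^{-\beta(\kappa-\eta)+\eta d/m}.
\]
By \eqref{eta}, these times make a finite contribution to \eqref{test}.

Suppose that a negligible $t$ with $s(t)\in[k,k+1]$ is bad for $\Lambda_A$. Then $h(a_{s(t)}\Lambda_A)\ll e^{-\beta k/n}$. Cover $S$ by $O(e^{\chi\delta k})$ balls of radius $e^{-\chi k}$, and apply Lemma \ref{boxes} in each. The set of such $A\in S$ is thus covered by $O(e^{\chi\delta k})$ sets of diameter $O(e^{-(\chi+\beta/n)k})$. Since $f(r)\le r^{\delta-\eta}$, condition \eqref{eta} shows that the $f$-sums of these covers are summable in $k$. Hence the $A\in S$ with an unbounded set of negligible bad times form an $\cH^f$-null set.

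\smallskip
\emph{Discretization.} Apply the Vitali covering lemma to the intervals with center $\log t$ and radius $2\e(t)$, where $t$ is relevant. We get relevant times $t_i$, with $\e_i=\e(t_i)$, whose intervals are disjoint. Moreover, for each relevant $t$ there is $i$ with
\begin{equation}\label{vitali}
\e(t)\le2\e_i,\qquad|\log t-\log t_i|\le6\e_i .
\end{equation}
The set of $t_i$ is locally finite. If it is finite, all large times are negligible and we are done. Otherwise $t_i\to\infty$ and $\e_i\to0$. Put
\[
s_i=s(t_i),\qquad r_i=\tfrac12\e_ie^{-\chi s_i},\qquad p_i=\e_i^{\kappa+1}.
\]
Then $r_i\asymp\e_it_i^{-d/m}$. Disjointness of the intervals and the bound $\e_i\ge e^{-\beta s_i}$ give
\begin{equation}\label{sep}
|s_i-s_j|\ge\e_i+\e_j\quad(i\ne j),\qquad\qquad\e_i^{-2\ell}e^{-c_1s_i}\le\e_ip_i .
\end{equation}

The integral in \eqref{test} converges if and only if $\sum p_i\Phi(r_i)$ does. To see this, note that $y^\kappa\Phi(yt^{-d/m})$ is non-decreasing in $y$, and changes by a bounded factor when $y$ or $t$ does. Thus \eqref{vitali} bounds the integral over the relevant times by a multiple of the series. Conversely, by \eqref{oneside} we have $\e(t)\ge\e_i/2$ on the disjoint intervals $0\le\log(t/t_i)\le\e_i/2$.

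Next we show that
\begin{equation}\label{count}
\begin{gathered}
\text{every $r_i$-separated subset of }\{A\in S:h(a_{s_i}\Lambda_A)\le9n\e_i\}\\
\text{has }O(p_ir_i^{-\delta})\text{ elements.}
\end{gathered}
\end{equation}
The balls of radius $r_i/3$ about its points are disjoint. By \eqref{lip} they lie in the set $\{A:h(a_{s_i}\Lambda_A)\le10n\e_i\}$. Use \eqref{smooth} with $\rho=\e_i$, Lemma \ref{renorm}(c) with $w=1$ and $\sigma=0$, Lemma \ref{sharp} and \eqref{sep}. Together they show that this set has $\lambda$-measure $O(p_i)$, which proves \eqref{count}.

\smallskip
\emph{The convergence case.} Suppose that a relevant $t$ is bad for $\Lambda_A$, and take $i$ as in \eqref{vitali}. Then $|s(t)-s_i|\le7n\e_i$, so $h(a_{s_i}\Lambda_A)\le9n\e_i$ by \eqref{lip}. By \eqref{count}, the points of $S$ satisfying this inequality are covered by balls of radius $r_i$ with $f$-sum $O(p_i\Phi(r_i))$. If the series converges, the limsup of these sets is $\cH^f$-null. Together with the treatment of negligible times, this gives $\cH^f\big(S\smallsetminus D_2(\psi)\big)=0$.

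\smallskip
\emph{The divergence case.} Assume $\sum p_i\Phi(r_i)=\infty$. By deleting finitely many indices we may assume that all $\e_i$ are as small as needed below.

We first thin out the sequence. For an integer $b$, say that $i$ has \emph{class} $b$ if $e^{-b-1}<r_i\le e^{-b}$. Each class is finite. In a given class let $\e_*$ be the largest $\e_i$, and delete the indices with $\e_i<\e_*^2$. The indices of the class with $e^{-l-1}<\e_i\le e^{-l}$ have their $s_i$ in an interval of bounded length. By \eqref{sep} there are $O(e^l)$ of them, so their $p_i$ sum to $O(e^{-l\kappa})$. Hence the deleted $p_i$ sum to $O(\e_*^{2\kappa})=O(\e_*^{\kappa+1})$, and $\e_*^{\kappa+1}$ is one of the retained $p_i$. Since $\Phi(r_i)$ is constant on a class up to a bounded factor, the series still diverges. We now have
\begin{equation}\label{thin}
\e_j\le\e_i^{1/2}\quad\text{whenever $i$ and $j$ have the same class.}
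\end{equation}

Let $E_i$ be the set of $A\in S$ such that
\begin{align}
h(a_{s_i}\Lambda_A)&\le\e_i/2,\label{E1}\\
h(a_{s_i+\sigma}\Lambda_A)&\ge\tfrac12\e_i^{1/4}&&\text{for }\sigma_0\le\sigma\le\chi^{-1}\log(1/\e_i),\label{E2}\\
h(a_\sigma\Lambda_A)&\le\tfrac c{2\ell}(s_i-\sigma)&&\text{for integers }0\le\sigma\le s_i-L\log(1/\e_i).\label{E3}
\end{align}
Let $\cC_i$ be a maximal $r_i$-separated subset of $E_i$. By \eqref{E1}, \eqref{lip} and \eqref{dani}, the time $t_i$ is bad at every point within $r_i$ of $\cC_i$. So the set $\mathcal L$ of Proposition \ref{limsup} is contained in $S\smallsetminus D_2(\psi)$, and it suffices to check (A), (B) and (C). Condition (C) is \eqref{count}.

\smallskip
\emph{Condition (A).} Apply \eqref{smooth} to $\mathcal G_{\e_i}$ with $\rho=\e_i^2$, and call the resulting function $\phi$. For $\sigma$ as in \eqref{E2}, the Lipschitz constant of $h\circ a_\sigma$ is $O(1/\e_i)$. Therefore $\phi(a_{s_i}\Lambda_A)>0$ implies \eqref{E1} and \eqref{E2}.

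Given a ball $B$ of radius $r$, choose a Lipschitz function $w$ with $1_{\frac14B}\le w\le1_{\frac12B}$. By Lemma \ref{renorm}(c) and \eqref{sep},
\[
\int w(A)\phi(a_{s_i}\Lambda_A)\,d\lambda(A)=\lambda(w)\mu(\phi)+O_B(\e_ip_i).
\]
The main term is $\gg r^\delta p_i$ by Lemma \ref{noreturn}. By Lemma \ref{renorm}(b), summed over $\sigma$, condition \eqref{E3} fails on a set of measure $\ll\e_i^{c^2L/(2\ell)}\le\e_ip_i$. Thus $\lambda(E_i\cap\frac12B)\gg r^\delta p_i$ for large $i$, with an implied constant independent of $B$. The set $E_i\cap\frac12B$ is covered by the balls of radius $r_i$ about the points of $\cC_i\cap B$, and (A) follows.

\smallskip
\emph{Condition (B).} Fix a ball $B$ of radius $r\le1$. Call an index $i$ with $r_i\le r$ \emph{far} if $r/r_i>\e_i^{-M}$, and \emph{near} otherwise. It is enough to prove that
\begin{equation}\label{goal}
N_i(B)\ll p_i(r/r_i)^\delta\quad\text{for far }i,\qquad\qquad\sum_{i\text{ near}}N_i(B)\,r_i^{\delta-\eta}\ll r^{\delta-\eta}.
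\end{equation}

Let $i$ be far, with $N_i(B)\ne0$. Put $\sigma=\lfloor\chi^{-1}\log(1/r)\rfloor$. Then
\[
e^{\chi(s_i-\sigma)}\ge re^{\chi s_i}=\frac{\e_ir}{2r_i}\ge\e_i^{2-M},
\]
that is, $s_i-\sigma\ge L\log(1/\e_i)$. By \eqref{E3} at a point of $\cC_i\cap B$, and by \eqref{lip}, we have $h(a_\sigma\Lambda_A)\le\frac c{2\ell}(s_i-\sigma)+3$ on $2B$. Let $\omega\in\Omega(\sigma)$ be such that $S_\omega$ meets $2B$. Lemma \ref{renorm}(a), with \eqref{smooth} and Lemma \ref{sharp}, gives
\[
\lambda_\omega\{A:h(a_{s_i}\Lambda_A)\le\e_i\}\ll p_i+\e_i^{-\ell}e^{-c(s_i-\sigma)/2}\ll p_i .
\]
These sets $S_\omega$ lie within $O(r)$ of the center of $B$, so their weights $\pi_\omega$ sum to $O(r^\delta)$. Hence
\[
\lambda\{A\in2B:h(a_{s_i}\Lambda_A)\le\e_i\}\ll p_ir^\delta .
\]
This set contains the $N_i(B)$ disjoint balls of radius $r_i/3$ about the points of $\cC_i\cap B$. The first estimate in \eqref{goal} follows.

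Now fix a class $b$ containing a near index, and put $T=re^b$ and $\rho=T^{1/(5M)}e^{-b}$. For every near $i$ of this class we have $1/e<T\le\e_i^{-M}$, and so $\rho\le\e_i^{-1/5}e^{-b}$. Consider the pairs $(j,A')$ such that $j$ is near and of class $b$, and $A'\in\cC_j$ lies in a given ball of radius $\rho$. We claim that there are $O(1)$ of them.

Let $(i,A)$ be such a pair with the least $s_i$, and let $(j,A')$ be any of them. By \eqref{E1}, \eqref{lip} and \eqref{thin},
\begin{gather*}
h(a_{s_j}\Lambda_A)\le\e_j/2+2\rho e^{\chi s_j}\ll\e_j\e_i^{-1/5}\le\e_i^{3/10},\\
e^{\chi(s_j-s_i)}=\frac{\e_jr_i}{\e_ir_j}\le e\,\e_i^{-1/2}\le\e_i^{-1}.
\end{gather*}
As $\e_i$ is small, \eqref{E2} forces $s_j-s_i<\sigma_0$. Consequently $\e_j\asymp\e_i$. Also $\rho\ll e^{-\chi s_i}$. By Lemma \ref{boxes}, all the points $(s_j,A')$ lie in $O(1)$ boxes of size $O(\e_i)\times O(r_i)$. Each box contains $O(1)$ of them, by \eqref{sep} and the separation of the sets $\cC_j$. This proves the claim.

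The ball $B$ is covered by $O\big((r/\rho)^\delta\big)=O(T^{\delta-\gamma})$ balls of radius $\rho$. Summing over the classes and using $\eta<\gamma$, we get
\[
\sum_{i\text{ near}}N_i(B)\,r_i^{\delta-\eta}\ll\sum_{b:\,re^b>1/e}(re^b)^{\delta-\gamma}e^{-b(\delta-\eta)}
=r^{\delta-\eta}\sum_{b:\,re^b>1/e}(re^b)^{\eta-\gamma}\ll r^{\delta-\eta}.
\]
This is the second estimate in \eqref{goal}, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]
For Lebesgue measure on the unit cube this is Theorem \ref{hausdorff} with $\Phi=1$. By Theorem \ref{allnorms}, every admissible measure gives $D_2(\psi)$ the same mass as Lebesgue measure does.
\end{proof}

\end{document}
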